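\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\XX{{\mathfrak X}}
\newcommand\W{{\mathcal W}}
\newcommand\ord{\operatorname{ord}}
\newcommand\cl{\operatorname{cl}}
\newcommand\id{\operatorname{id}}
\newcommand\unit{\mathrm{unit}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Zariski and Lipschitz equisingularity of surfaces]
{Zariski and Lipschitz equisingularity of complex surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
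We give a short proof of the theorem of Neumann and Pichon that, for
families of normal surface singularities in $\C^3$, Zariski
equisingularity, constancy of the outer Lipschitz geometry and
semi-analytic Lipschitz triviality are the same condition. The generic
discriminant is recovered from the metric by applying the
Riemann--Hurwitz formula to rescaled limits of the surface. The
trivialization is given by two explicit formulas. No resolution,
carrousel decomposition or Lipschitz stratification is used.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is a short proof of the theorem of Neumann and Pichon \cite{NP}
which identifies Zariski equisingularity of surfaces with bilipschitz
equisingularity. There are two tasks. The generic discriminant has to be
read off the metric, and a trivialization has to be built from the
discriminant.

\subsection*{Equisingularity}
Consider a reduced hypersurface germ $(\XX,0)\subset(\C^n,0)$ whose
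singular set $Y$ is smooth and has codimension $2$ in $\XX$. It is
\emph{Zariski equisingular} along $Y$ if the reduced discriminant of a
generic linear projection $\XX\to\C^{n-1}$ is an equisingular family of
plane curves along the image of $Y$.

Distances are always outer distances, measured in the ambient space. We
say that $\XX$ has \emph{constant (semi-analytic) Lipschitz geometry}
along $Y$ if, for some holomorphic retraction $r\colon\XX\to Y$, the
germs $(r^{-1}(y),y)$ with $y$ near $0$ are all (semi-analytically)
bilipschitz homeomorphic. It is \emph{semi-analytically Lipschitz
trivial} along $Y$ if there are a normal surface germ $X$ and a germ of
semi-analytic bilipschitz homeomorphism $\XX\to X\times Y$ which is the
identity on $Y$ and has such a retraction as its second component.
Remark \ref{rk:definitions} compares this wording with that of
\cite{NP}.

\begin{theorem}[{\cite[Theorem 1.1]{NP}}]\label{th:main}
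These four conditions on $(\XX,0)$ along $Y$ are equivalent:
\begin{enumerate}
\item\label{it:Z} Zariski equisingularity;
\item\label{it:C} constant Lipschitz geometry;
\item\label{it:CS} constant semi-analytic Lipschitz geometry;
\item\label{it:T} semi-analytic Lipschitz triviality.
\end{enumerate}
\end{theorem}

Clearly \eqref{it:T}$\Rightarrow$\eqref{it:CS}$\Rightarrow$\eqref{it:C}.
The link between \eqref{it:Z} and Lipschitz triviality was conjectured
by Henry and Mostowski. Neumann and Pichon obtain \eqref{it:T} from
foliated carrousels and the constancy of Milnor numbers of auxiliary
curves. Parusi\'nski and P\u aunescu \cite{PP2} deduce from \eqref{it:Z}
a Lipschitz stratification. Their result also covers non-isolated
singularities, but their trivialization comes from integrating vector
fields and is not claimed to be semi-analytic.

We keep from \cite{NP} the plan of lifting a motion of the plane,
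correcting it near the polar curve, and estimating distances by a lifted
path followed by a vertical segment. For the motion we take Whitney's
interpolation formula \cite{W1}, as in \cite{PP1}. All our maps are then
holomorphic in the parameter. A Harnack inequality controls the
distances between sheets, and Cauchy's inequality turns a Lipschitz
bound into a bilipschitz one.

\subsection*{Invariants from Lipschitz geometry}
The implication \eqref{it:C}$\Rightarrow$\eqref{it:Z} rests on the
following statement, whose terms are defined in Section
\ref{sec:wedges}.

\begin{theorem}\label{th:inv}
Bilipschitz homeomorphic normal surface germs in $\C^3$ have the same
multiplicity, and there is a bijection between the Puiseux roots of
their generic discriminants which preserves contacts and polar rates.
\end{theorem}

This is the part of \cite[Theorem 1.2]{NP} that Theorem \ref{th:main}
needs; we do not discuss the other parts. The only earlier proof we know
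is the one in \cite{NP}. It builds on the inner classification of
\cite{BNP} and reconstructs a decomposition of the surface by exploring
it with small balls. We also look at small balls, but we magnify them
and pass to the limit. The limit is a cone or a cylinder over a plane
curve. The class of that curve is a bilipschitz invariant, and it counts
the polar branches that move at the given scale. An induction on the
scale completes the proof. (Small balls at varying scales have recently
been used for Brieskorn--Pham singularities too, through their homology
\cite{FMS}.)

Part 1 collects facts on discriminants and polar curves, Part 2 proves
Theorem \ref{th:inv}, and Part 3 constructs the trivialization and
proves Theorem \ref{th:main}. No result of \cite{NP}, \cite{BNP} or
\cite{PP2} is assumed.

\section*{\bf Part 1: Discriminants and polar curves}

\section{Preliminary: two lemmas on holomorphic functions}

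We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$
if $a\lesssim b\lesssim a$. \emph{Definable} means globally subanalytic.
The fibres of a definable family have a bounded number of connected
components, and these again form a definable family \cite{DM}. The first
lemma is the simplest case of the monomialization lemma of Binyamini and
Novikov \cite{BN}.

\begin{lemma}[Harnack inequality]\label{le:harnack}
Let $g$ range over a definable family of nowhere vanishing holomorphic
functions on a ball. On any smaller ball, $|dg|\lesssim|g|$ and
$|g(w)|\asymp|g(w')|$, with constants independent of $g$.
\end{lemma}

\begin{proof}
On a segment, the set where $g$ is real has a bounded number of
components. So the harmonic function $\operatorname{Im}\log g$ has
bounded oscillation, and $d\log g$ is bounded on the smaller ball.
\end{proof}

\begin{lemma}[Puiseux with parameters]\label{le:puiseux}
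Let $Q(\xi,\tau,\zeta)$ be a Weierstrass polynomial in $\zeta$ whose
discriminant is a power of the variable $\xi$ times a unit. After a
substitution $\xi=u^N$ its roots are holomorphic in $(u,\tau)$, and the
difference of any two is a positive power of $u$ times a unit. In
particular $Q(0,\tau,\cdot)$ has only one root.
\end{lemma}

\begin{proof}
The roots are bounded and form a covering of $\{\xi\ne0\}$, which the
substitution trivializes. A difference of roots vanishes at the origin
and has no zero with $u\ne0$.
\end{proof}

\section{Successive discriminants}

For $f\in\C\{x,y,z\}$ let $\Delta(x,y)$ be the discriminant of the
Weierstrass polynomial of $f$ in $z$, and $D(x)$ the discriminant of the
Weierstrass polynomial of $\Delta$ in $y$. Put
$$\nu(f)=(m,M,I)=\bigl(\ord f(0,0,z),\ \ord\Delta(0,y),\ \ord D\bigr),$$
where the entries after an infinite one are infinite. In a holomorphic
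family $\nu$ is upper semicontinuous for the lexicographic order, since
Weierstrass preparation commutes with specialization wherever the order
does not drop.

Let $\nu^*(f)$ be the minimum of $\nu(f\circ A)$ over $A\in GL_3(\C)$,
and call the coordinates \emph{generic} if they attain it. This is a
Zariski open condition, given by the successive non-vanishing of three
Taylor coefficients. In generic coordinates $m$ and $M$ are the
multiplicities of $f$ and $\Delta$. If $f$ has an isolated singularity,
the discriminant of a generic projection is reduced \cite[V.1.2.2]{T},
so $\nu^*(f)$ is finite. This triple is essentially the multiplicity
sequence of \cite{PP3}, and the contents of this section are known
\cite{BH,PP3}.

\begin{definition}
A holomorphic family $f_t(p)=f(p,t)$, with $p=(x,y,z)$,
$t\in T=(\C^l,0)$ and $f_t(0)=0$, is \emph{$\nu$-constant} if
$\nu^*(f_t)$ is finite and independent of $t$.
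\end{definition}

For such a family take coordinates generic for $f_0$. For $(t,A)$ near
$(0,\id)$ we have $\nu^*(f_t)\le\nu(f_t\circ A)\le\nu(f_0)$, hence
\begin{equation}\label{eq:const}
\nu(f_t\circ A)=\nu^*(f_t)\qquad\text{and}\qquad D(x,t,A)=x^I\cdot\unit.
\end{equation}

A \emph{presentation} of $\XX$ is a reduced equation $f(p,t)$ in
holomorphic coordinates with $Y=\{p=0\}$. If $(p,t)$ are linear
coordinates with $\{t=0\}$ transverse to $Y$, then $Y$ is a graph
$p=\sigma(t)$, and replacing $p$ by $p-\sigma(t)$ gives a \emph{linear
presentation}. This replacement changes a projection along a line in
$\{t=0\}$ only by an isomorphism of its target.

We use Zariski's discriminant criterion \cite{Z}: if
$\Delta(0,0,t)\equiv0$ and the curve $\Delta(x,y,0)=0$ is reduced and
transverse to the $y$-axis, then $\Delta(x,y,t)=0$ is equisingular along
$\{x=y=0\}$ if and only if $D(x,t)$ is a power of $x$ times a unit.

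\begin{proposition}\label{pr:Znu}
If $\XX$ is Zariski equisingular along $Y$, it has a $\nu$-constant
presentation.
\end{proposition}

\begin{proof}
Take a general linear presentation. By Bertini's theorem $f_0$ has an
isolated singularity. For each $A$ near $\id$, the coordinates are
generic for $f_0\circ A$ and the discriminants of the $f_t\circ A$ form
an equisingular family. By Zariski's criterion $D(x,t,A)$ is divisible
by $x^I$, so it is $x^I\cdot\unit$. By Lemma \ref{le:puiseux},
$\Delta(0,\cdot,t,A)$ has only one root, which is $0$ because $f_t$ is
singular at $0$. Thus $\Delta(0,y,t,A)=y^M\cdot\unit$. The same lemma,
applied to $(f_t\circ A)(0,y,z)$, gives
$(f_t\circ A)(0,0,z)=z^m\cdot\unit$. So $\nu(f_t\circ A)=\nu(f_0)$ for
all $(t,A)$ near $(0,\id)$. Generic coordinates for $f_t$ are dense, so
$\nu^*(f_t)=\nu(f_0)$.
\end{proof}

\section{Polar wedges}\label{sec:wedges}

Fix a $\nu$-constant family in coordinates generic for $f_0$. A single
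normal surface is the case $l=0$. We may take $f$ to be a Weierstrass
polynomial in $z$. Let $X_t$ be the part of $\{f_t=0\}$ over
$|x|\le\delta$, $|y|\le\delta_0$, where $|t|\le\delta\ll\delta_0$. We
shrink $\delta$ when necessary. A \emph{slice} is a curve
$X_t\cap\{x=x_0\}$ with $x_0\neq0$, and all constants will be independent
of the slice. The \emph{slope} is the function
$$\beta=-f_z/f_y,$$
which equals $dy/dz$ along a slice. The polar curve of the projection
$\ell_b(p)=(x,y-bz)$ has equation $f_z+bf_y=0$.

By \eqref{eq:const} and Lemma \ref{le:puiseux}, for $|b|\le\epsilon_0$
small the discriminant of $\ell_b|_{X_t}$ has holomorphic roots
$\eta_1(u,b,t),\dots,\eta_M(u,b,t)$, where $x=u^N$, and
$$\eta_i-\eta_j=u^{Nq_{ij}}\cdot\unit,\qquad I=\sum_{i\ne j}q_{ij}.$$
The $q_{ij}$ are the \emph{contacts}; we put $q_{ii}=\infty$. Each
$\eta_i$ is divisible by $u^N$, since $M$ is the multiplicity of the
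discriminant. Set
$$z_i=-\partial_b\eta_i,\qquad y_i=\eta_i+bz_i,\qquad
p_i(u,b,t)=(u^N,y_i,z_i).$$
Then $|p_i|\asymp|x|$ and $\partial p_i/\partial x$ is bounded.
The next lemma goes back to \cite{BH,T}; this form of it follows
\cite{BNP,PP2}.

\begin{lemma}\label{le:wedge}
If $\epsilon_0$ is small enough, the following hold.
\begin{enumerate}
\item\label{w1} The slices are smooth. The points of a slice with slope
$b$ are the $M$ points $p_i(u,b,t)$.
\item\label{w2} $\partial_bp_i=u^{Ns_i}\cdot\unit\cdot(0,b,1)$ for a
number $s_i\ge1$, the \emph{polar rate}. If $q_{ij}>s_i$ then $s_j=s_i$.
\item\label{w3} With $\rho_i=|x|^{s_i}$, we have
$|p_i(u,b,t)-p_j(u,b',t)|\asymp|x|^{q_{ij}}+\rho_i|b-b'|$.
\item\label{w4} $|f_x|\lesssim|f_y|+|f_z|$ on $X_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{w1} For $u\neq0$, $\eta_i$ is a simple root of the discriminant.
So the line $y-bz=\eta_i$ contains exactly one point of the slice with
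$f_z+bf_y=0$, the slice is smooth there, and the tangency is ordinary.
At this point $f_y\ne0$, and its coordinate $z$ is holomorphic in
$(u,b,t)$. Differentiating $f(x,\eta_i+bz,z,t)=0$ in $b$ gives
$f_y\cdot(\partial_b\eta_i+z)=0$, so the point is $p_i$.

\eqref{w2} By definition $\partial_by_i=b\,\partial_bz_i$.
Differentiating $f_z+bf_y=0$ along $p_i$ gives
$$f_y+(f_{zz}+2bf_{yz}+b^2f_{yy})\,\partial_bz_i=0.$$
So $\partial_bz_i$ has no zero with $u\ne0$, and is a power of $u$ times
a unit. The last assertion holds because $u^{Nq_{ij}}$ divides
$\partial_bz_i-\partial_bz_j$.

\eqref{w3} Let $d$ be the distance, $a=|x|^{q_{ij}}$ and
$a'=\rho_i|b-b'|$. As $u^{Nq_{ij}}$ divides $p_i-p_j$, part \eqref{w2}
gives $d\lesssim a+a'$ and $a'\lesssim d+a$. The values of $y-b'z$ at
the two points differ by $(\eta_i-\eta_j)(u,b',t)+O(\rho_i|b-b'|^2)$,
so $a\lesssim d+\epsilon_0a'$. For small $\epsilon_0$ it follows that
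$a+a'\lesssim d$.

\eqref{w4} Where $|\beta|\le\epsilon_0$, differentiate $f(p_i,t)=0$ in
$x$. On the rest of a slice $f_x/f_z$ is holomorphic. We have just
bounded it on $|\beta|=\epsilon_0$, and it is bounded on $|y|=\delta_0$
by compactness. The maximum principle bounds it throughout.
\end{proof}

For $\epsilon\le\epsilon_0$, the part $|\beta|\le\epsilon$ of a slice
is thus the disjoint union of the discs
$$\W_i(\epsilon)=\{p_i(u,b,t):|b|\le\epsilon\}.$$
As $u$ varies they sweep out the \emph{polar wedges} of $X_t$. On the
$i$-th wedge, \eqref{w2} gives
\begin{equation}\label{eq:wedge}
|y-\eta_i(u,0,t)|\asymp\rho_i|\beta|^2,\qquad
|dp|\asymp|dx|+\rho_i|d\beta| .
\end{equation}

\section*{\bf Part 2: The discriminant from Lipschitz geometry}

\section{Windows and sheets}

Rescaled limits are a standard tool of metric geometry. For tangent
cones, the limit map below is due to Sampaio \cite{S}, the invariance of
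the number of sheets is in \cite{FS}, and Lemma \ref{le:degree} with its
proof is from \cite{FFS}. Distances between sheets are used in the same
way in \cite{NP,NP2}.

Fix a non-principal ultrafilter on the positive integers. Limits of
sequences and assertions about their terms are understood along it, so
bounded sequences converge.

\begin{definition}
A \emph{window} on a reduced surface germ $X=\{f=0\}$ in $\C^3$ is a
sequence $\omega=(c_k,r_k)$ of centres $c_k\in X$ tending to the base
point and radii $r_k\to0$. On an algebraic surface we also allow a
constant centre with $r_k\to\infty$. We put $X_k=(X-c_k)/r_k$.
\end{definition}

Divided by its largest Taylor coefficient, $f(c_k+r_kw)$ converges
locally uniformly to a polynomial $P\ne0$. For algebraic $X$ this is
clear. For a germ of multiplicity $m$, some coefficient of degree $m$ is
$\gtrsim r_k^m$ in modulus, while the terms of higher degree add up to
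$O(r_k^{m+1})$ on bounded sets. By Hurwitz's theorem, $Z=\{P=0\}$ is the
set of limits of bounded sequences $w_k\in X_k$. We call it the
\emph{limit} of $\omega$.

\begin{lemma}\label{le:sheets}
There is an algebraic subset $\Sigma\subset Z$ of dimension at most $1$,
containing the singular points, with the following property. Let $S$ be
an irreducible component of $Z$ and $e$ the multiplicity of $P$ along
$S$. Near a point $w\in S\setminus\Sigma$, the surface $X_k$ consists of
$e$ disjoint holomorphic graphs, its \emph{sheets}, which converge to
$S$. There are sequences $\delta_{ij}=\delta_{ij}(k)$ such that each
point of the $i$-th sheet near $w$ is at distance $\asymp\delta_{ij}$
from the $j$-th sheet. Up to $\asymp$ and renumbering, the $e\times e$
matrix $(\delta_{ij})$ depends only on $S$.
\end{lemma}

We call this matrix the \emph{pattern} of $S$.

\begin{proof}
Choose a linear projection $\ell$ to $\C^2$ which is finite on $X$ and
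on $Z$. As above, the rescalings of the discriminant of $\ell|_X$
converge to a polynomial $Q\ne0$. Let $\Sigma$ consist of the singular
points of $Z$, the critical points of $\ell|_Z$ and the zeros of
$Q\circ\ell$ on $Z$. Near $w\notin\Sigma$, $X_k$ is an unramified cover
of degree $e$ of a fixed ball about $\ell(w)$. So it is the union of the
graphs of functions $g_1,\dots,g_e$, which converge with their
derivatives. By Lemma \ref{le:harnack}, all values of $|g_i-g_j|$ on a
smaller ball are comparable; let $\delta_{ij}$ be one of them. The
pattern is then locally constant on $S\setminus\Sigma$, which is
connected.
\end{proof}

A bilipschitz homeomorphism $h\colon X\to X'$ carries $\omega$ to the
window $h\omega=(h(c_k),r_k)$, with limit $Z'$ say. It induces uniformly
bilipschitz maps $h_k\colon X_k\to X'_k$. The rule
$H(\lim w_k)=\lim h_k(w_k)$ therefore defines a bilipschitz
homeomorphism $H\colon Z\to Z'$ with $H(0)=0$.

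\begin{lemma}\label{le:pattern}
$H$ maps each irreducible component of $Z$ onto an irreducible component
of $Z'$ with the same number of sheets and the same pattern.
\end{lemma}

\begin{proof}
The closed set $\Sigma\cup H^{-1}(\Sigma')$ has real dimension at most
$2$, so it does not separate a connected $4$-manifold. Hence the
irreducible components of $Z$ are the closures of the connected
components of its complement, and likewise for $Z'$. Take $w$ in this
complement. A sheet over a small ball is connected, so $h_k$ maps it
into one sheet at $H(w)$. The same holds for $h_k^{-1}$. This matches
the sheets at $w$ with those at $H(w)$, and changes their distances by
bounded factors.
\end{proof}

\begin{lemma}\label{le:degree}
A bilipschitz homeomorphism between surfaces in $\C^3$ preserves the
multiplicity at every point. A global one between algebraic surfaces
also preserves the degree.
\end{lemma}

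\begin{proof}
If $S$ is the cone over an irreducible projective curve $C$ of degree
$d$, the Gysin sequence of $S\setminus\{0\}\to C$ gives
\begin{equation}\label{eq:gysin}
H^2(S\setminus\{0\};\Z)\cong\Z/d\oplus\Z^{2-\chi(C)} .
\end{equation}
The limit of a window with constant centre is a cone. By
\eqref{eq:gysin} and Lemma \ref{le:pattern}, its number
$\deg P=\sum_Se\deg S$ is preserved. This is the multiplicity at the
centre if $r_k\to0$, and the degree if $r_k\to\infty$.
\end{proof}

Let $S\subset\C^3$ be an irreducible algebraic cone or cylinder. Its
tangent plane is constant along each ruling. Its \emph{class} $\cl(S)$
is the number of rulings along which the tangent plane is parallel to a
given general vector.

\begin{lemma}\label{le:class}
The class is preserved by bilipschitz homeomorphisms between irreducible
cylinders, and by those between irreducible cones which fix the vertex.
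\end{lemma}

\begin{proof}
Let $C$ be the affine or projective plane curve of rulings, $d$ its
degree, and $m_c$ its multiplicity at $c$. The Riemann--Hurwitz formula
for a general projection of $C$ to $\C$, resp.\ $\PP^1$, reads
$$\cl(S)=d-\chi(C)-\sum_c(m_c-1),\quad\text{resp.}\quad
\cl(S)=2d-\chi(C)-\sum_c(m_c-1).$$
The $m_c>1$ are the multiplicities of $S$ along the connected components
of its singular set (with the vertex removed). So they and $d$ are
preserved by Lemma \ref{le:degree}. Finally $\chi(C)$ equals $\chi(S)$
for a cylinder, and is given by \eqref{eq:gysin} for a cone.
\end{proof}

\section{Detecting the polar curve}

Let $h\colon(X,0)\to(X',0)$ be a bilipschitz homeomorphism of normal
surface germs in $\C^3$. We apply Section \ref{sec:wedges} to both, with
a common $N$ and no parameter $t$.

Let $q\in\frac1N\Z$. A window has \emph{rate} $1$ if $c_k=0$, and
\emph{rate} $q>1$ if $r_k\asymp|c_k|^q$. The map $h$ preserves rates.
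For rate $1$ the limit $Z$ is the tangent cone, and we put
$Z^*=Z\setminus\{0\}$. For rate $q>1$ it is a cylinder in the direction
$v=\lim c_k/|c_k|$, and we put $Z^*=Z$. Indeed, by Whitney's lemma
\cite{W2} the angle between $p$ and $T_pX$ tends to $0$ with $p$, so by
Lemma \ref{le:sheets} the vector $v$ is tangent to $Z$ outside $\Sigma$.

Given $\omega$ of rate $q$, choose $u_k$ with $u_k^N=r_k$ if $q=1$ and
$u_k^N=x(c_k)$ if $q>1$. Define
$$J(\omega)=\{\,i:\ s_i\ge q,\quad|p_i(u_k,0)-c_k|\lesssim r_k\,\}.$$
Another choice of $u_k$ only renumbers the roots. For $q=1$ every index
belongs to $J(\omega)$. Note that $|u_k|^{Nq}\asymp r_k$ as soon as some
$p_i(u_k,b)$ is within $O(r_k)$ of $c_k$.

For $i\in J(\omega)$, the rescaled branch $u\mapsto p_i(u,b)$ (taken
with $u/u_k$ near $1$ if $q>1$) converges to a ruling $L_i(b)$ of $Z$,
transverse to the planes $x=\text{const}$. Lemma
\ref{le:wedge}\eqref{w3} shows that, for $i,j\in J(\omega)$:
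\begin{itemize}
\item $q_{ij}\ge q$, and $L_i(b)=L_j(b)$ if and only if $q_{ij}>q$;
\item $b\mapsto L_i(b)$ is constant if $s_i>q$ and injective if $s_i=q$.
\end{itemize}
The relation $q_{ij}>q$ divides $J(\omega)$ into \emph{clusters}. By
Lemma \ref{le:wedge}\eqref{w2}, the rates in a cluster are either all
equal to $q$ or all greater than $q$. We call the cluster and its ruling
\emph{moving} in the first case and \emph{fixed} in the second.

\begin{lemma}\label{le:moving}
The moving clusters can be distributed among the irreducible components
of $Z$ so that a component $S$ receives $\cl(S)$ of them, and for each
of these the matrix $(r_k^{q_{ij}/q-1})$ is the pattern of $S$.
\end{lemma}

\begin{proof}
The inequality of Lemma \ref{le:wedge}\eqref{w4} passes to the normal
vectors of $Z$. So the Gauss map of $S$, regarded as a map from the
complete smooth curve of rulings to the dual projective plane, misses
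$[1:0:0]$. It meets a general line $\cl(S)$ times, and the slope is its
composition with the projection from $[1:0:0]$. The slope is therefore a
rational function of degree $\cl(S)$ on the curve of rulings. If it is
not constant, only finitely many rulings are parallel to $\{x=0\}$.
Hence all but finitely many small $b$ have these properties.
\begin{enumerate}
\item[(a)] On each $S$ the slope takes the value $b$ on exactly $\cl(S)$
rulings, each with multiplicity one. None of them is fixed, contained in
$\Sigma$, or parallel to $\{x=0\}$.
\item[(b)] No moving ruling $L_i(b)$ is contained in $\Sigma$.
\item[(c)] If $s_i<q$, then $p_i(u_k,b)$ is not within $O(r_k)$ of
$c_k$. (By Lemma \ref{le:wedge}\eqref{w3} this excludes at most one $b$
for each $i$.)
\end{enumerate}
Fix such a $b$. By (b) and the convergence of the sheets, each moving
ruling $L_i(b)$ has slope $b$.

Conversely, let $L\subset S$ be a ruling of slope $b$, and take
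$w\in L\cap Z^*$ outside $\Sigma$. Near $w$ we can write $S$ as
$y=g(x,z)$ and the sheets as $y=g_\alpha(x,z)$. On the line $x=x(w)$ the
function $\partial_zg-b$ has a simple zero at $w$. By Hurwitz's theorem,
each sheet has exactly one point near $w$ with $x=x(w)$ and slope $b$,
and these points tend to $w$. By Lemma \ref{le:wedge}\eqref{w1} and (c),
they are the rescaled points $p_i$ with $i\in J(\omega)$ and $L_i(b)=L$.
These indices form a cluster, which is moving by (a).

The distance between two of these points is at least the distance from
one of them to the sheet of the other. It is at most a constant times
that, by Cauchy's inequality for $g_\alpha-g_{\alpha'}$ and the
simplicity of the zero. By Lemma \ref{le:wedge}\eqref{w3} it is also
$\asymp r_k^{q_{ij}/q-1}$.
\end{proof}

\begin{proposition}\label{pr:induction}
For every window $\omega$ of rate $q$ there is a bijection
$J(\omega)\to J(h\omega)$ which preserves contacts and polar rates.
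\end{proposition}

\begin{proof}
We use descending induction on $q\in\frac1N\Z$. For large $q$ both sets
are empty. Indices in different clusters have contact $q$, so it is
enough to match the clusters. The moving clusters are matched by Lemmas
\ref{le:pattern}, \ref{le:class} and \ref{le:moving}.

Say that a window $\tilde\omega$ of rate $q+\frac1N$ \emph{lies at}
$w\in Z^*$ if its centres satisfy $(\tilde c_k-c_k)/r_k\to w$. If
$i\in J(\tilde\omega)$, then $i$ belongs to a fixed cluster of $\omega$
whose ruling passes through $w$, and $J(\tilde\omega)$ consists of the
$j$ with $q_{ij}>q$. (For $q>1$ we choose $\tilde u_k/u_k\to1$.) So
$J(\tilde\omega)$ is either empty or the fixed cluster at $w$. If $w$ is
on a fixed ruling $L_i$, the second case does occur: take the centres
$\tilde c_k$ on the branch $p_i(\cdot,0)$.

Now $h\tilde\omega$ lies at $H(w)$. By induction, $H$ maps the union of
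the fixed rulings in $Z^*$ onto the corresponding union in $Z'^*$, and
the fixed clusters at $w$ and $H(w)$ have the same contacts and rates.
The fixed rulings are the connected components of these unions, so $H$
matches them bijectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inv}]
Apply Lemma \ref{le:degree}, and Proposition \ref{pr:induction} with
$q=1$.
\end{proof}

In particular $\nu^*=(m,M,\sum_{i\ne j}q_{ij})$ is a bilipschitz
invariant of normal surface germs in $\C^3$.

\begin{example}
For the Brian\c con--Speder family $z^3+tx^4z+x^6+y^6=0$, quoted in
\cite{NP}, the limit at rate $1$ is a plane with three sheets. Its class
is $0$, so no cluster moves. There are six fixed clusters of two indices
for $t=0$, and twelve of one index for small $t\ne0$. So the Lipschitz
geometry is not constant.
\end{example}

\section*{\bf Part 3: Semi-analytic Lipschitz triviality}

\section{Moving the discriminant and lifting the motion}

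We return to the family of Section \ref{sec:wedges}, with total space
$\XX$. This section and the next prove the following.

\begin{proposition}\label{pr:trivial}
A $\nu$-constant family admits a bilipschitz homeomorphism of germs
$X_0\times T\to\XX$, $(p,t)\mapsto(\Phi_t(p),t)$, which is holomorphic
in $t$ and satisfies $\Phi_0=\id$ and
$|\partial_t\Phi_t(p)|\lesssim|p|$. It is semi-analytic if $\XX$ has an
equation which is a polynomial in $p$ with coefficients holomorphic in
$t$.
\end{proposition}

Write $\ell=\ell_0$, $\eta_i(t)=\eta_i(u,0,t)$,
$a_i=\eta_i(t)-\eta_i(0)$ and $d_i=|y-\eta_i(0)|$. Define
\begin{equation}\label{eq:whitney}
\phi_t(x,y)=\Bigl(x,\ y+\sum_i\lambda_ia_i\Bigr),\qquad
\lambda_i=\frac{d_i^{-2}}{\sum_jd_j^{-2}} .
\end{equation}
This does not depend on the choice of $u$, extends continuously to
$\{|x|\le\delta\}\times\C$, and sends $(x,\eta_i(0))$ to
$(x,\eta_i(t))$. At a given point let $d_j$ be the smallest of the
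$d_i$. Then
$$|da_i|\lesssim|t|,\qquad
|d\lambda_i|\lesssim\frac{\lambda_i}{d_j}\le\frac1{d_i},\qquad
|a_i-a_j|\lesssim|t|\,|\eta_i(0)-\eta_j(0)|\le2|t|d_i ,$$
where differentials are taken in $(x,y)$. So
$d\sum\lambda_ia_i=\sum\lambda_ida_i+\sum(a_i-a_j)d\lambda_i$ is
$O(|t|)$. For small $t$, therefore, $\phi_t$ is a $2$-bilipschitz
homeomorphism which carries the discriminant of $X_0$ to that of $X_t$.

Off the discriminant, this isotopy lifts through the covering $\ell$ to
maps $\Psi_t$ from $X_0$ to $X_t$ with $\Psi_0=\id$. The spaces
$X_0\times T$ and $\XX$ are normal, so no hypersurface separates them
locally, and they are finite over the base. Hence the lift extends to a
homeomorphism of germs $X_0\times T\to\XX$. It preserves $x$, is
holomorphic in $t$, and sends the ramification point $p_i(u,0,0)$ to
$p_i(u,0,t)$. It is definable, since off the discriminant its graph is a
union of connected components of the set of
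$(p,t,p')$ with $p\in X_0$, $p'\in X_t$ and $\ell(p')=\phi_t(\ell(p))$.

Put $\theta=\min(|\beta|,1)$. Along a slice,
$|dy|\asymp\theta\,|dp|$.

\begin{lemma}\label{le:lift}
\begin{enumerate}
\item\label{l1} For some $\epsilon_1\in(0,\epsilon_0)$, both $\Psi_t$
and $\Psi_t^{-1}$ map each disc $\W_i(\epsilon_1)$ into the
corresponding disc $\W_i(\epsilon_0)$.
\item\label{l2} $\Psi_t$ multiplies lengths of paths in slices by a
bounded factor.
\item\label{l3} For each $\epsilon>0$, the local Lipschitz constant of
$\Psi_t$ on $X_0$ is bounded on the set $|\beta|\ge\epsilon$, $x\neq0$.
\item\label{l4} If $\ell(p)=\ell(p')$ then
$|\Psi_t(p)-\Psi_t(p')|\lesssim|p-p'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\phi_t^{\pm1}$ change $|y-\eta_i|$ by a factor of at most $2$.
By \eqref{eq:wedge}, for small $\epsilon_1$ the image of
$\W_i(\epsilon_1)$ misses the boundary of $\W_i(\epsilon_0)$. It is
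connected and contains the centre, which proves \eqref{l1}. By
\eqref{eq:wedge} again, $\Psi_t^{\pm1}$ change $|\beta|$ by a bounded
factor on $\W_i(\epsilon_1)$. So $\theta\circ\Psi_t\asymp\theta$ on all
slices, which gives \eqref{l2}. It also gives \eqref{l3}, since by Lemma
\ref{le:wedge}\eqref{w4} the local inverses of $\ell|_{X_t}$ have
derivative $O(1/\theta)$. For \eqref{l4}, with $p\neq p'$, apply Lemma
\ref{le:harnack} to the nowhere vanishing functions
$t\mapsto z(\Psi_t(p))-z(\Psi_t(p'))$.
\end{proof}

\begin{lemma}\label{le:path}
Fix $\epsilon\in(0,\epsilon_0]$. Let $p,p'$ lie in one slice of $X_0$,
with $|\beta(p)|\ge\epsilon$. Then any lift of the segment
$[\ell(p),\ell(p')]$ starting at $p$ has length $\lesssim|p-p'|$, and
$$|\Psi_t(p)-\Psi_t(p')|\lesssim|p-p'|,$$
with constants depending on $\epsilon$.
\end{lemma}

\begin{proof}
Let $d=|p-p'|$. The length of the lift is $\asymp\int|dy|/\theta$. The
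part where $|\beta|\ge\epsilon/2$ has length $\lesssim d$. By
\eqref{eq:wedge}, the part in $\W_i(\epsilon/2)$ has length
$$\lesssim\int\Bigl(\frac{\rho_i}{|y-\eta_i(0)|}\Bigr)^{1/2}|dy|
\lesssim(\rho_id)^{1/2}.$$
If this part is not empty, the lift has crossed the annulus
$\W_i(\epsilon)\setminus\W_i(\epsilon/2)$, whose width is
$\gtrsim\rho_i$. Then $\rho_i\lesssim d$ by the first estimate. This
proves the bound on the length.

The lift ends at a point $p''$ with $\ell(p'')=\ell(p')$ and
$|p''-p'|\lesssim d$. Apply Lemma \ref{le:lift}\eqref{l2} to the lift
and Lemma \ref{le:lift}\eqref{l4} to $p'',p'$.
\end{proof}

\section{Correction in the polar wedges}

Lemma \ref{le:path} leaves out pairs of points which both have small
slope. For these, Lemma \ref{le:wedge}\eqref{w3} offers the map
$p_i(u,b,0)\mapsto p_i(u,b,t)$ instead. To pass from one map to the
other we need to know that points of large slope stay away from the
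polar curve.

\begin{lemma}\label{le:separate}
There is $\epsilon\in(0,\epsilon_1/2)$ such that $|p-p'|\gtrsim\rho_i$
whenever $p,p'$ lie in one slice of $X_0$, $|\beta(p)|\ge\epsilon_1$ and
$p'\in\W_i(2\epsilon)$.
\end{lemma}

\begin{proof}
The diameter of $\W_i(2\epsilon)$ is $O(\epsilon\rho_i)$, so it suffices
to treat $p'=p_i(u,0,0)$. Let $U$ be the disc $|y-\eta_i(0)|<c\rho_i$.
We may assume $y(p)\in U$. If the constant $c$ is small, $U$ contains
$\eta_j(0)$ only when $q_{ij}>s_i$. In that case $\rho_j=\rho_i$, so by
\eqref{eq:wedge}, for small $c$, the component of the slice over $U$
through $p_j(u,0,0)$ lies in the interior of $\W_j(\epsilon_1)$. Hence
$p$ lies on an unramified component, a graph $z=g(y)$ over $U$.

The function
$$G(b)=z_i(u,b,0)-g(y_i(u,b,0))$$
is defined on a disc about $0$ whose radius is independent of $u$. It
has no zero, since the points $p_i(u,b,0)$ lie on another component. As
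$\partial_by_i=0$ at $b=0$, we have $|G'(0)|\asymp\rho_i$. By Lemma
\ref{le:harnack}, $|G(0)|\gtrsim\rho_i$. But $|G(0)|$ is the distance
from $p'$ to the end of the lift in Lemma \ref{le:path} (applied with
$\epsilon_1$), so $|G(0)|\lesssim|p-p'|$.
\end{proof}

Let $\kappa$ be the continuous function equal to $0$ on $[0,\epsilon]$,
affine on $[\epsilon,2\epsilon]$, and equal to $1$ beyond. For
$p=p_i(u,b,0)\in\W_i(\epsilon_1)$ put
\begin{equation}\label{eq:patch}
\Phi_t(p)=p_i(u,B_t(p),t),\qquad
B_t(p)=b+\kappa(|b|)\bigl(\beta(\Psi_t(p))-b\bigr).
\end{equation}
By Lemma \ref{le:lift}\eqref{l1}, $|B_t|\le\epsilon_0$, and
$\Phi_t(p)=\Psi_t(p)$ when $|b|\ge2\epsilon$. On the rest of each slice
put $\Phi_t=\Psi_t$. Then $\Phi_t(p)$ is holomorphic in $t$ and
$\Phi_0=\id$.

\begin{proof}[Proof of Proposition \ref{pr:trivial}]
We first show that, uniformly in $t$,
\begin{equation}\label{eq:lip}
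|\Phi_t(p)-\Phi_t(p')|\lesssim|p-p'| .
\end{equation}

\emph{Points in one slice.} Suppose $p\in\W_i(\epsilon_1)$ and
$p'\in\W_j(\epsilon_1)$. By Lemma \ref{le:wedge}\eqref{w3} we have
$\rho_i|\beta(p)-\beta(p')|\lesssim|p-p'|$, and it suffices to prove the
same for $B_t$ in place of $\beta$. If both slopes have modulus at most
$\epsilon$, then $B_t=\beta$ at both points. Otherwise Lemmas
\ref{le:wedge}\eqref{w3} and \ref{le:path} give
$$\rho_i|\beta(\Psi_t(p))-\beta(\Psi_t(p'))|\lesssim
|\Psi_t(p)-\Psi_t(p')|\lesssim|p-p'|,$$
and $B_t$ is a Lipschitz function of $\beta$ and $\beta\circ\Psi_t$.

Suppose instead $|\beta(p)|>\epsilon_1$, so that $\Phi_t(p)=\Psi_t(p)$.
If $\Phi_t(p')\ne\Psi_t(p')$, then $p'$ lies in some $\W_i(2\epsilon)$
and $|\Phi_t(p')-\Psi_t(p')|\lesssim\rho_i\lesssim|p-p'|$ by Lemma
\ref{le:separate}. So \eqref{eq:lip} follows from Lemma \ref{le:path}.

\emph{Arbitrary points.} The local Lipschitz constant of $\Phi_t$ is
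bounded on $X_0\cap\{x\ne0\}$. This follows from Lemma
\ref{le:lift}\eqref{l3} and, on the wedges, the second formula of
\eqref{eq:wedge}. By Lemma \ref{le:wedge}\eqref{w4}, the vector field
$$\partial_x-f_x\,
\frac{\bar f_y\partial_y+\bar f_z\partial_z}{|f_y|^2+|f_z|^2},$$
which is tangent to $X_0$, is bounded. So if $p,p'$ are near $0$ and the
segment $[x(p),x(p')]$ avoids $0$, a path in $X_0$ of length
$\lesssim|p-p'|$ joins $p$ to the slice of $p'$. This proves
\eqref{eq:lip} for a dense set of pairs. By continuity $\Phi_t$ extends
to $x=0$ and \eqref{eq:lip} holds for all pairs. Also $\Phi_t(0)=0$,
since $\Phi_t$ sends $p_i(u,0,0)$ to $p_i(u,0,t)$.

\emph{The inverse.} Cauchy's inequality applied to \eqref{eq:lip} gives,
for smaller $t$,
$$|\partial_t\Phi_t(p)-\partial_t\Phi_t(p')|\lesssim|p-p'| .$$
So $|\partial_t\Phi_t(p)|\lesssim|p|$, and $\Phi_t-\id$ has Lipschitz
constant $O(|t|)$. Hence $(p,t)\mapsto(\Phi_t(p),t)$ is a bilipschitz
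embedding. The maps $\Phi_t$ and $\Psi_t$ differ only on the discs
$\W_i(\epsilon_1)$, which they send into $\W_i(\epsilon_0)$ with the
same boundary values. By degree theory the image of $\Phi_t$ contains
that of $\Psi_t$ in each slice. So the embedding maps onto a
neighbourhood of $0$ in $\XX$.

\emph{Semi-analyticity.} Suppose the equation is polynomial in $p$, with
coefficient vector $a(t)$. The construction made three finite choices:
the matching of the branch points $\eta_i(0)$ with the $\eta_i(t)$ in
\eqref{eq:whitney}, the point $\Psi_t(p)$ over $\phi_t(\ell(p))$, and
the point of slope $B_t(p)$ in \eqref{eq:patch}. Let $R$ be the set of
$(p,t,p')$ with $x(p)\ne0$ such that $p'$ results from $p$ for
\emph{some} choices, with $|B_t(p)|\le\epsilon_0$ when \eqref{eq:patch}
is used. By the Tarski--Seidenberg theorem this is a semi-algebraic
condition on $(p,a(t),p')$, so $R$ is semi-analytic. It has finite
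fibres over $X_0\times T$. So the graph $\Gamma$ of $\Phi$ over
$\{x\ne0\}$ is a topological manifold which is closed in $R$ and has the
dimension of $R$. Stratify $R$ into connected semi-analytic manifolds
\cite{BM}. The top-dimensional strata are open in $R$. By invariance of
domain, each is contained in $\Gamma$ or disjoint from it. The graph of
$\Phi$ is the closure of the union of those contained in $\Gamma$, so it
is semi-analytic.
\end{proof}

\section{Proof that Zariski and Lipschitz equisingularity agree}

\begin{proof}[Proof of Theorem \ref{th:main}]
Consider the condition
\begin{center}
$(*)$\quad $\XX$ has a $\nu$-constant presentation $f(p,t)$.
\end{center}
Proposition \ref{pr:Znu} says that \eqref{it:Z}$\Rightarrow(*)$. Three
implications remain.

\eqref{it:C}$\Rightarrow(*)$. Extend $r$ holomorphically to $\C^n$ and
take a presentation with $t=r$. The $f_t$ define normal surfaces. (This
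is taken for granted in \cite{NP}; Remark \ref{rk:normal} proves it.) By
Theorem \ref{th:inv} the presentation is $\nu$-constant.

$(*)\Rightarrow$\eqref{it:T}. Since $f_0$ has an isolated critical
point, it is right equivalent to a polynomial, and adding to this
polynomial the linear combinations of finitely many monomials gives a
versal unfolding \cite[\S\S6, 8]{AGV}. So a holomorphic change of
coordinates preserving $t$ makes $f$ a polynomial in $p$ with
coefficients holomorphic in $t$. A translation depending on $t$ restores
$Y=\{p=0\}$. The new fibres are isomorphic to the old ones, so by
Theorem \ref{th:inv} the new presentation is $\nu$-constant. Apply
Proposition \ref{pr:trivial}.

$(*)\Rightarrow$\eqref{it:Z}. Take $\Phi$ from Proposition
\ref{pr:trivial}. A smooth complex $3$-fold transverse to $Y$ at a point
$(0,t_0)$ near $0$ is a graph $t=\tau(p)$. Differentiating
$f(\Phi_t(p),t)=0$ gives $|\partial_tf|\lesssim|p|\,|\nabla_pf|$ on
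$\XX$, so $f(p,\tau(p))$ has an isolated singularity. For small
$p\in X_0$ the map $t\mapsto\tau(\Phi_t(p))$ is a contraction near
$t_0$, and its fixed point $t(p)$ is a Lipschitz function of $p$. So
$p\mapsto(\Phi_{t(p)}(p),t(p))$ is a bilipschitz homeomorphism of $X_0$
onto the section of $\XX$ by the $3$-fold. By Theorem \ref{th:inv} all
these sections have the same $\nu^*$. Thus every linear presentation is
$\nu$-constant. For a Zariski open set of linear coordinates on $\C^n$,
the coordinates $p$ are generic for the section $t=0$. For these,
\eqref{eq:const} and Zariski's criterion show that the projection along
the $z$-axis has equisingular discriminant.
\end{proof}

We end with two remarks on the hypotheses.

\begin{remark}\label{rk:definitions}
The definition of triviality in \cite{NP} does not mention a retraction.
We have included it because it is what makes
\eqref{it:T}$\Rightarrow$\eqref{it:CS} immediate, as it is said to be
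there, and the trivialization built there respects one. We do not
consider product structures which respect no holomorphic retraction.

In \cite{NP} the retraction is called smooth. This has to be read in the
complex analytic sense, since the theorem fails for real analytic
retractions. Indeed, let $f=tg+F$, where $g=x^2+y^2+z^2$ and $F$ is a
general quintic form. The singular set is the $t$-axis, and the
multiplicity jumps at $0$, so \eqref{it:Z} fails. In polar coordinates
$p=\varrho\vartheta$, the fibre of $r=t-|p|^2$ over $\tau$ is
$$g(\vartheta)+\frac{\varrho^3}{\tau+\varrho^2}\,F(\vartheta)=0 .$$
For every $\tau$, including $0$, the coefficient is a smooth function of
$\varrho$ which vanishes at $0$. By Ehresmann's theorem every fibre is
bilipschitz homeomorphic to the cone $g=0$.
\end{remark}

\begin{remark}\label{rk:normal}
Under \eqref{it:C}, with $t=r$, every $f_t$ has an isolated singularity.
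By Sard's theorem this is so for almost all $t$. By Lemma
\ref{le:degree}, all the reduced fibres then have an isolated
singularity of the same multiplicity $m$. In particular they are
irreducible. So the claim can fail only on the proper analytic subset
$E=\{t:\ord f_t>m\}$, where $f_t$ is a proper power.

Suppose $0\in E$. Off $E$ the family is $\nu$-constant. There
\eqref{eq:const} implies embedded topological triviality \cite{V}, so
the Milnor number is constant. Hence $K=\{\nabla_pf=0\}$ coincides with
$Y$ near $Y\setminus E$, but it also contains $X_0$. By Grothendieck's
connectedness theorem \cite[XIII, 2.1]{G}, a germ defined by three
equations in $\C^{l+3}$ is not disconnected by an analytic subset of
dimension less than $l-1$. So $\dim E=l-1$. Near a general point of a
component of this dimension we can write $E=\{t_1=0\}$ and
$f=g^2g_1+t_1g_2$, with $g$ and $g_2$ vanishing at that point. Then
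$\XX$ is singular along $\{t_1=g=g_2=0\}$. This set has dimension at
least $l$, so it is not contained in $Y\cap\{t_1=0\}$, a contradiction.
\end{remark}

\end{document}
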